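# Glueball Superfields in Vacua with Massless Monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the glueball superfields of $\mathcal N=1$ $U(N)$, $SO(N)$ and $Sp(N)$ gauge theories with an adjoint field as functions of the dynamical scale, allowing any number of massless monopoles. We give a closed Picard–Fuchs system for these vacua and a formula for its minimal order. A second order equation, like the known hypergeometric ones, is possible only on the spectral curve of the unitary vacuum without massless monopoles. We then prove that the differential Galois group is the full symplectic group in three cases: all breaking patterns of a generic superpotential, almost all patterns of every superpotential, and an explicit class of patterns of the Argyres–Douglas superpotentials. In these cases the gaugino condensates obey no algebraic relation other than the one fixing their sum.

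## 1 Introduction

The work of Dijkgraaf and Vafa [1] and its field theory derivation [2] reduce the chiral sector of an $\mathcal N=1$ gauge theory with an adjoint field to periods on a hyperelliptic curve. The vacua are found by factorizing the Seiberg–Witten curve [3, 4], with one double root for each massless monopole. The glueball superfields $S_k$ are the periods of $y\,dx$ around the remaining cuts.

Bertoldi [5] showed that for $W'=x^n-u$ the $S_k$ satisfy a hypergeometric equation whose singular points are Argyres–Douglas points (see also [6, 7]). Ganjali [8] derived Picard–Fuchs equations for $U(N)$ and $SO(N)$. He solved them for $W'=x^{2N-1}-ux$, exactly for $SO(2N)$ and semiclassically for $SO(2N+1)$. Both papers work on the curve of the vacuum in which all monopoles are massive. The scale then enters through a single coefficient, and the monodromy of such families is a classical subject [9].

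With massless monopoles, the coefficients of the curve become algebraic functions of the scale that are not known in general. The two-cut case can be solved by elliptic integrals [7, 10]. Ferrari studied the algebraic chiral operators and their finite Galois groups [11]. Bogatyrev and Gendron classified the components of the space of solutions when all couplings vary [12]. We know of no earlier determination of the order or the Galois group of the equations for the individual $S_k$ in general multi-cut vacua at fixed superpotential. That is the subject of this paper.

Throughout, $p=W'$ is monic of degree $n\ge2$ with simple roots, and every root is occupied. We write $q$ for the instanton factor and $S$ for the total glueball. A *branch* is an irreducible family of vacua with $W$ fixed and $q$ varying. There are $g+1$ independent cuts, with classical multiplicities $N_0,\dots,N_g\ge1$. For $U(N)$ we have $g=n-1$. For $SO(N)$ and $Sp(N)$ we have $g=(n-1)/2$, and $N_0$ is shifted as in section 3. A branch can have several classical limits, and a hypothesis on the $N_k$ need hold in only one of them.

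**Theorem 1.** *Take any $W$ and any branch. Let $r$ be the dimension of the linear span of the functions $S_k(q)$. Put $\epsilon=0$ if $S\equiv0$ and $\epsilon=1$ otherwise. The least order of a homogeneous linear differential equation with algebraic coefficients satisfied by all the $S_k$ is $2r-\epsilon$. The number $r$ is at least the number of distinct $N_k$. The order is at least three unless the spectral curve is $y^2=p(x)^2+f_0$ with $f_0$ independent of $x$.*

**Theorem 2.** *The differential Galois group of a branch is $Sp(2g,\mathbb C)$ in each of the following cases.*

*(a) The $N_k$ are arbitrary, and $W$ lies outside a proper algebraic subset that depends only on the gauge group and $n$.*

*(b) $W$ is arbitrary, and $\sum_k\ell_k/N_k\neq0$ for all integers $|\ell_k|\le K$ that are not all zero. Here $K$ depends only on $g$.*

*(c) $W'=x^n-u$ with $n\ge3$ for $U(N)$, or $W'=x^{2g+1}-ux$ with $g\ge3$ for $SO(N)$ and $Sp(N)$, and some $1/N_k$ is not a sum of the other $1/N_j$, repetitions allowed.*

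**Corollary 3.** *In these cases any $g$ of $S_0,\dots,S_g$ are algebraically independent over $\mathbb C(q)$. No $S_k$ satisfies an algebraic differential equation, linear or not, of order less than $2g$.*

Condition (b) excludes only a fraction $O(1/N)$ of the patterns. Condition (c) holds whenever the largest $N_k$ occurs once. For example, a single massless monopole in Bertoldi's model raises the order from $2$ to $2n-1$.

The paper is organized as follows. Sections 2 and 3 describe the vacua. Section 4 derives the Picard–Fuchs system and proves Theorem 1. Section 5 proves Theorem 2(a, b), section 6 proves Theorem 2(c), and section 7 proves the corollary.

## 2 Review of the U(N) theory

### 2.1 The branches

Our physical input is that the vacua with $n$ cuts are the solutions of [3, 4]

$$P^2-4q=H^2F,\qquad F=p^2+f,\qquad \deg f\le n-1. \tag{1}$$

Here $q=\Lambda^{2N}$, and $P,H$ are monic of degrees $N$ and $N-n$. For $q\ne0$ they are coprime, so differentiating (1) gives $P'=HL$ for a polynomial $L$. On the curve $y^2=F$ we put

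$$T=\frac{L\,dx}{y}=d\log z,\qquad z=\frac{P+Hy}{2\sqrt q}. \tag{2}$$

Let $\mathcal V$ be the variety defined by (1) and $P'=HL$. At $q=0$ the polynomial $F$ is a square, so $f=0$, $P=Hp$ and $P'/P=L/p$. Thus $P$ has the same roots as $p$. In particular, over $q=0$, $p=x^n$ the only solution is $P=x^N$.

The equations are homogeneous when $x$ has weight $1$ and $q$ has weight $2N$. By the graded Nakayama lemma, $\mathcal V$ is therefore finite over the space of pairs $(p,q)$. The coefficient $f_j$ of $x^j$ satisfies a monic homogeneous equation over that space, so at fixed $p$

$$f_j=O\big(|q|^{(2n-j)/2N}\big),\qquad q\to\infty. \tag{3}$$

A branch $B$ is an irreducible component of $\mathcal V$ at fixed $p$ on which $q$ is not constant. It is a curve, finite over the $q$-line. We call the points of its normalization over $q=0$ *cusps*. At a cusp $P=\prod_k(x-a_k)^{N_k}$, where the $a_k$ are the roots of $p$ and all $N_k\ge1$.

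### 2.2 The period matrix

For small $f$, let $A_k$ surround the cut near $a_k$. Then

$$S_k=\frac1{2\pi i}\oint_{A_k}y\,dx=\frac{f(a_k)}{2p'(a_k)}+O(f^2)$$

are local coordinates on the space of $f$. Their sum is $S=f_{n-1}/2$, which is algebraic on $B$.

The forms $\omega_k=\partial(y\,dx)/\partial S_k$ satisfy $\oint_{A_j}\omega_k=2\pi i\,\delta_{jk}$. With $e_j$ an endpoint of the $j$-th cut, define the symmetric matrix

$$t_{jk}=\lim_{X\to\infty}\Big(2\int_{e_j}^X\omega_k-2\log X\Big).$$

We use the standard form of its expansion [3, 13]:

$$t_{jk}=-\delta_{jk}\log S_k+\text{(convergent power series in the }S_i). \tag{4}$$

For $j\ne k$ the constant term is $-2\log(a_j-a_k)$. All Taylor coefficients of positive degree are polynomials in the $a_i$ and the $1/(a_i-a_j)$.

Near a cusp, with $q\ne0$, all cuts are open. Indeed, at a closed cut $T$ would have residue $N_k$, whereas $z$ has no zero or pole at finite $x$. We have $T=\sum N_k\omega_k$, $z(e_j)=\pm1$ and $z\sim x^N/\sqrt q$. Hence

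$$\sum_k t_{jk}N_k=-\log q\pmod{2\pi i}. \tag{5}$$

Conversely, (5) makes all periods of $\sum N_k\omega_k$ lie in $2\pi i\mathbb Z$. Then $z$ is single valued, and $P=\sqrt q\,(z+1/z)$ solves (1).

Exponentiating (5) and using the inverse function theorem gives

$$S_k=\sigma_k\,u_k(\sigma),\qquad \sigma_k^{N_k}=q, \tag{6}$$

where the $u_k$ are holomorphic in all the $\sigma_j$ and $u_k(0)\ne0$.

The holomorphic differentials are $\sum N_k\gamma_k\omega_k$ with $\sum N_k\gamma_k=0$. We identify this space with the vectors $\gamma$ modulo constants. Up to normalization, the period matrix of the compact curve is the quadratic form $\tau=\sum N_jN_kt_{jk}\gamma_j\gamma_k$. Insert $2\gamma_j\gamma_k=\gamma_j^2+\gamma_k^2-(\gamma_j-\gamma_k)^2$ and use (5). Up to an additive constant,

$$\tau=-E\log q-\sum_{j<k}t_{jk}D_{jk},\qquad D_{jk}=\nu_j\nu_k(\gamma_j-\gamma_k)^2,\qquad E=\frac1N\sum_{j<k}D_{jk}, \tag{7}$$

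with $\nu_k=N_k$. The $D_{jk}$ are a basis of the quadratic forms, and $E$ is positive definite.

## 3 Factorization and spectral curves of SO(N) and Sp(N)

Now $W$ is even, $p=xQ(x^2)$ has degree $n=2g+1$, and $f$ is even. The factorization equations are [14]

$$P_{SO}^2-4\Lambda^{2N-4}x^{2l}=x^2H^2F,\qquad (x^2P_{Sp}+2\Lambda^{N+2})^2-4\Lambda^{2N+4}=x^2H^2F.$$

The polynomials $P_{SO}$, $P_{Sp}$ and $H$ are even, and $l=2$ or $1$ for $N$ even or odd. We integrate $y\,dx$ on the reduced curve $y^2=F$. The orthogonal periods in [8] are taken on the unreduced curve and contain an extra factor $x$.

Put $P=P_{SO}/x^l$ or $P=x^2P_{Sp}+2\Lambda^{N+2}$. We obtain (1) with $N$ replaced by $N-2$ or $N+2$, and with $P$ of definite parity. The breaking patterns are

$$SO(N)\to SO(N_0+2)\times\prod_{k=1}^gU(N_k),\qquad Sp(N)\to Sp(N_0-2)\times\prod_{k=1}^gU(N_k).$$

There is one exception, namely even $N$ with $H(0)\ne0$ in the orthogonal case. Then $F=x^2\tilde F(v)$ with $v=x^2$, and $y\,dx=\frac12\sqrt{\tilde F}\,dv$. This is the unitary problem in the variable $v$, with $Q$ in place of $p$. So the vacua with an $SO(2)$ factor are covered by the unitary results.

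From now on $N$ denotes $\deg P$, and we call the remaining orthogonal and symplectic branches *symmetric*. They are particular branches of (1), with cuts at $a_0=0$ and at $\pm a_k$. The two cuts of a pair have equal glueballs.

The form $y\,dx$ is invariant under $(x,y)\to(-x,-y)$, so only the quotient curve matters. It has genus $g$. Its period matrix is (7) restricted to symmetric $\gamma$. Thus (6) and (7) hold with indices $0,\dots,g$, weights $\nu_0=N_0$ and $\nu_k=2N_k$ for $k\ge1$, and $t_{jk}$ averaged over the signs of the cuts. With $b_k=a_k^2$, the constant term of the averaged $t_{jk}$ is $-\log(b_j-b_k)$.

## 4 Picard–Fuchs equations for the glueball superfields

### 4.1 The system

Let a dot denote $q\,d/dq$. From $z+1/z=P/\sqrt q$ we get $\dot z/z=h/y$, where $h=(\dot P-P/2)/H$. Differentiating (1) shows that $H$ divides $P(2\dot P-P)$, so $h=-x^n/2+\dots$ is a polynomial. Equality of the mixed derivatives of $\log z$ gives

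$$2F\,(h'-\dot L)=hF'-L\dot f. \tag{8}$$

This is an isoperiodic deformation equation of the kind studied in [15]. It consists of $3n-1$ linear equations for the $3n-1$ unknown coefficients of $h$, $\dot f$ and $\dot L$.

Near a cusp the solution is unique. A solution of the homogeneous system changes $T$ by $d(h/y)$, with $h/y\to0$ at infinity. It therefore preserves the $N_k$ and the left side of (5), and so it vanishes by (6). Hence $\dot f$ and $\dot L$ are rational functions of the coefficients of $f$ and $L$.

Let $e_1,\dots,e_{2n}$ be the roots of $F$, so that $\dot e_i=-\dot f(e_i)/F'(e_i)$. For any cycle put $\Pi=\oint y\,dx$ and $J_i=\oint y\,dx/(x-e_i)$. Partial fractions give

$$\frac{\partial J_i}{\partial e_j}=-\frac{J_i-J_j}{2(e_i-e_j)},\qquad j\ne i,$$

and $J_i$ is invariant under a common translation of the roots. Using $\sum_i1/(x-e_i)=2y'/y$ and integrating by parts, we obtain

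$$\dot J_i=\frac12\sum_{j\ne i}\frac{\dot e_i-\dot e_j}{e_i-e_j}(J_i-J_j),\qquad \sum_iJ_i=0,\qquad \Pi=-\frac1{2n+2}\sum_ie_iJ_i. \tag{9}$$

This is the classical Jordan–Pochhammer system, driven by (8). Together, (8) and (9) are a closed system for the glueballs on every branch.

### 4.2 The minimal order

Let $V$ be the first complex homology of the affine curve. The cycle $A_\infty=\sum A_k$ and the functional $\oint T$ are monodromy invariant, and $\oint_{A_\infty}T\ne0$. Hence $V=\mathbb CA_\infty\oplus V_0$, where $V_0=\ker\oint T$ is isomorphic to the homology of the compact curve.

The cycles $A_k-N_kA_\infty/N$ span a Lagrangian subspace $\mathcal A\subset V_0$. Their periods are

$$\hat S_k=S_k-\frac{N_k}{N}S.$$

By (7), a power of the monodromy around a cusp translates $\tau$ by a nonzero multiple of $E$. Since $E$ is nondegenerate, the logarithm of this monodromy has kernel and image both equal to $\mathcal A$.

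The representation $V_0$ is semisimple [16]. So kernel and image also coincide on each subrepresentation $V'$, and

$$\dim V'=2\dim(V'\cap\mathcal A).$$

In particular, no nonzero subrepresentation has finite monodromy.

Apply this to the kernel of the period map $\oint y\,dx$ on $V_0$. The periods of $V_0$ then span a space of dimension $2\dim\langle\hat S_k\rangle$. This space contains no nonzero algebraic function. It is generated by the continuations of the $\hat S_k$, because every irreducible summand meets $\mathcal A$.

It follows that $\dim\langle\hat S_k\rangle=r-\epsilon$. The continuations of the $S_k$ therefore span a space of dimension

$$2(r-\epsilon)+\epsilon=2r-\epsilon.$$

Periods have moderate growth, so the Wronskian construction shows that this dimension is the minimal order over $\mathbb C(B)$. The argument is unchanged on a finite cover of $B$, so other algebraic coefficients do not lower the order.

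This also shows that $r$ is the same at all cusps. By (6), $S_k$ has leading power $q^{1/N_k}$, so $r$ is at least the number of distinct $N_k$.

### 4.3 Equations of second order

Suppose the order is at most two. Then $r=1$, so at every cusp all the $N_k$ equal $M=N/n$. By (6), $f_j=O(|q|^{1/M})$ at every cusp. At infinity, (3) gives

$$f_j^M/q=O\big(|q|^{-j/2n}\big).$$

Thus $f_j^M/q$ is holomorphic on the compactified normalization of $B$. For $j\ge1$ it vanishes at infinity, so it is zero. Hence $f=f_0$, which completes the proof of Theorem 1.

In this case $T=M\,dp/y$. The branch is the image of the monopole-free $U(n)$ vacuum under the multiplication map of [3].

The same argument shows that the $\hat S_k$ never all vanish. Otherwise $r=1$, so $S=f_{n-1}/2=0$ and all $S_k=0$, contradicting (6).

### 4.4 The case SO(2g+3) without massless monopoles

We first settle the case left at the semiclassical level in [8]. Here $p=x^{2g+1}-ux$ and $f=-4q$. Expand $y$ in powers of $q$ and compute the residue of $p^{1-2\ell}dx$ at $a_k$ in the variable $x^{2g}$. For $k\ge1$ this gives

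$$S_k=-\frac1g\sum_{\ell\ge1}\frac{\Gamma\!\left(2\ell-1+\frac{\ell-1}g\right)}{\ell!\,(\ell-1)!\;\Gamma\!\left(1+\frac{\ell-1}g\right)}\;b_k^{1-\ell}\,u^{1-2\ell}\,q^\ell,$$

and $S_0=-2\sum_{k\ge1}S_k$. The ratio of the terms $\ell+g$ and $\ell$ gives the generalized hypergeometric equation

$$\prod_{i=0}^{g-1}(\vartheta-i)(\vartheta-i-1)\,S_k=\frac{n\,q^g}{u^n}\prod_{i=0}^{2g-1}\Big(\frac{n\vartheta-g-1}{g}+i\Big)S_k,\qquad \vartheta=q\frac d{dq}.$$

The first $g$ terms of the series form a Vandermonde matrix in the $b_k$, so $r=g$. By Theorem 1 the order $2g$ is minimal. In particular, there is no second order equation for $g\ge2$.

## 5 The Galois group

The singularities are regular, so the differential Galois group is the Zariski closure of the monodromy [17]. We take the monodromy on the homology of the compact genus $g$ curve, which is the quotient curve in the symmetric case. Let $G$ be the identity component of its closure and $\mathfrak g\subset\mathfrak{sp}(2g)$ the Lie algebra of $G$.

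### 5.1 From the period matrix to the monodromy

We use two results of Hodge theory, valid over any smooth connected algebraic base.

- The group $G$ is semisimple and defined over $\mathbb Q$ [16].
- The subspace of holomorphic differentials, transported to the base point, stays in one $G$-orbit $O$ of the Lagrangian Grassmannian. This orbit is a flag variety, hence closed [18].

Work near a cusp. Quadratic forms $X$ correspond to the elements of $\mathfrak{sp}(2g)$ that kill $\mathcal A$, and these act by $\tau\to\tau+X$. Let $\mathcal J$ be the space of such $X$ that lie in $\mathfrak g$. The monodromy around the cusp shows that $E\in\mathcal J$.

**Lemma 4.**

*(i) $\mathcal J$ is closed under complex conjugation. If $X,Y,Z\in\mathcal J$ and $Y$ is nondegenerate, then $XY^{-1}Z+ZY^{-1}X\in\mathcal J$.*

*(ii) If $\mathcal J$ contains all quadratic forms, then $G=Sp(2g)$.*

*(iii) The difference of any two values of $\tau$ lies in $\mathcal J$.*

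*Proof.* Both $\mathfrak g$ and $\mathcal A$ are real, which gives the first claim.

Complete a nondegenerate $Y\in\mathcal J$ to an $\mathfrak{sl}_2$-triple $(Y,Y_0,Y_-)$ in $\mathfrak g$. Then $Y_0$ equals $1$ on $\mathcal A$ and $-1$ on a complementary Lagrangian $\mathcal B$, and $Y_-$ inverts $Y:\mathcal B\to\mathcal A$. We get a grading

$$\mathfrak g=\mathfrak g_{-2}\oplus\mathfrak g_0\oplus\mathfrak g_2,\qquad \mathfrak g_2=\mathcal J,\qquad \dim\mathfrak g_{-2}=\dim\mathfrak g_2.$$

The product in (i) is $[X,[Y_-,Z]]$. This is the usual Jordan structure of a three-graded Lie algebra [19]. In (ii), $\mathfrak g$ contains both off-diagonal blocks of $\mathfrak{sp}(2g)$, and these generate it.

For (iii), the Lagrangians transverse to $\mathcal A$ form an affine chart with coordinate $\tau$. The group $e^{sY_0}\subset G$ acts on it by dilations centred at $\mathcal B$. Since $O$ is closed, it contains $\mathcal B$, and its intersection with the chart is a cone with vertex $\mathcal B$. This cone is smooth at its vertex, so it equals its tangent space there, which is $\mathfrak g_2$. ∎

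By (iii), a linear functional vanishing on $\mathcal J$ is constant on $\tau(q)$. Comparing with (7), we obtain on any branch:

$$\text{every coefficient of a positive power of }q\text{ in }\ \sum_{j<k}t_{jk}D_{jk}\ \text{ lies in }\mathcal J. \tag{10}$$

### 5.2 A generic superpotential

Let $p$ vary as well, among odd polynomials in the symmetric case. Take an irreducible component of $\mathcal V$ that dominates the $(p,q)$ space, and keep its smooth points at which $F$ has simple roots.

Near a cusp, compare $\tau$ at two values of $p$ with the same $q$, and let $q\to0$. The functions $\log(a_j-a_k)$, or $\log(b_j-b_k)$, are linearly independent modulo constants. So these differences of $\tau$ span all the $D_{jk}$. By Lemma 4 the Lie algebra of this larger family is $\mathfrak{sp}(2g)$.

Over a dense Zariski open set of $p$, the projection to $p$ is a topological fibration [20]. By the homotopy exact sequence, the monodromy of a component of a fibre is normal in the total monodromy. Its Lie algebra is thus an ideal of $\mathfrak{sp}(2g)$. It contains $E\ne0$, so it is all of $\mathfrak{sp}(2g)$.

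Since $\mathcal V$ has finitely many components, this proves Theorem 2(a).

### 5.3 An arbitrary superpotential

We first treat the $S_i$ as independent variables.

**Lemma 5.** *For every $p$ with simple roots, the functions $t_{jk}$ with $j<k$ are linearly independent modulo constants.*

*Proof.* Let $\mathcal U$ be the space of monic squarefree $F$ of degree $2n$, taken even in the symmetric case. Each $F$ is uniquely of the form $p^2+f$. The $t_{jk}$ extend holomorphically to the universal cover of $\mathcal U$.

The discriminant has an equation monic in $f_0$, whose roots are minus the critical values of $F-f_0$. For generic $\kappa$, the line $F=p^2+\kappa x+f_0$ meets it in the maximal number of distinct points. This holds because the graph of a polynomial has finitely many flexes and bitangents. In the symmetric case use $\kappa x^2$ and the variable $v=x^2$. There one also needs that only finitely many tangents pass through the point of the graph over $v=0$.

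By the Zariski–van Kampen theorem, such a line carries all of $\pi_1(\mathcal U)$. The slice with $p$ fixed contains the line, so its preimage in the universal cover is connected. Hence a combination $\sum_{j<k}\lambda_{jk}t_{jk}$ that is constant on the slice is invariant under every loop in $\mathcal U$.

Now keep the $S_i$ small and fixed, and move $a_j$ around $a_k$. In the symmetric case move $b_j$ twice around $b_k$. By (4), this shifts $t_{jk}$ by a nonzero constant and preserves the other off-diagonal entries. So $\lambda_{jk}=0$. ∎

For $\lambda\ne0$, expand

$$\sum_{j<k}\lambda_{jk}t_{jk}=\text{const}+\sum_{\mathbf m\ne0}\phi_{\mathbf m}(a,\lambda)\,S_0^{m_0}\cdots S_g^{m_g}. \tag{11}$$

The $\phi_{\mathbf m}$ are regular functions on the variety of pairs $(a,\lambda)$. Let $I(a,\lambda)$ be the ideal generated by the monomials with $\phi_{\mathbf m}(a,\lambda)\ne0$. It is nonzero by Lemma 5.

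Only finitely many such ideals occur. To see this, take an irreducible subvariety $Z$, and let $I_Z$ be generated by the monomials whose coefficients are not identically zero on $Z$. It has finitely many minimal generators. On the dense open subset of $Z$ where their coefficients are all nonzero, $I(a,\lambda)=I_Z$. Noetherian induction on the complement proves the claim.

Let $K$ bound all exponents of the minimal generators of these finitely many ideals. It depends only on $g$.

Now restrict (11) to a branch. By (6), a monomial has leading power $q^{\sum m_k/N_k}$. The smallest power occurring in (11) can be attained only by minimal generators of $I(a,\lambda)$. Under hypothesis (b), distinct minimal generators have distinct powers, so the leading term cannot cancel.

Thus no nonzero combination of the $t_{jk}$ with $j<k$ is constant on the branch. The coefficients in (10) then span all quadratic forms, and Lemma 4(ii) proves Theorem 2(b).

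Each excluded relation is a nonzero homogeneous polynomial equation in the $N_k$. It holds for $O(N^{g-1})$ patterns, out of a total of order $N^g$. Pairwise coprime $N_k>K$ are never excluded.

## 6 The Argyres–Douglas superpotentials

Assume that $1/N_k$ is not a sum of the other $1/N_j$. By (6), the power $q^{1/N_k}$ in (10) comes only from the term linear in $S_k$. So $\mathcal J$ contains

$$M=\sum_{i<j}\frac{\partial t_{ij}}{\partial S_k}\Big|_{0}\,D_{ij}.$$

We compute $M$ and show that $E$, $M$ and $\bar M$ generate all quadratic forms.

### 6.1 Opening one cut

Set all glueballs except $S_k$ to zero. The curve becomes rational:

$$y=R(x)\sqrt{(x-c)^2-4\beta},\qquad R=\prod_{j\ne k}(x-x_j).$$

Put $x=c+s+\beta/s$, and let $s_j$ correspond to $x_j$ on the first sheet. The normalized differentials are

$$\omega_k=\frac{ds}s,\qquad \omega_j=d\log\frac{s-s_j}{1-\beta/(ss_j)}.$$

For $i,j\ne k$ they give

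$$t_{jk}=-2\log s_j,\qquad t_{ij}=-2\log\frac{s_i-s_j}{1-\beta/(s_is_j)}.$$

Write $a_{jk}=a_j-a_k$. Comparing with $y=p+S_k/(x-a_k)+O(S_k^2)$ gives, to first order in $\beta$,

$$S_k=-2\beta p'(a_k),\qquad x_j=a_j+\frac{2\beta p'(a_k)}{p'(a_j)\,a_{jk}},\qquad c=a_k-\beta\,\frac{p''(a_k)}{p'(a_k)}.$$

Therefore $s_j=a_{jk}+\delta s_j$, with

$$\delta s_j=\beta\left[\frac{2p'(a_k)}{p'(a_j)\,a_{jk}}-\frac1{a_{jk}}+\frac{p''(a_k)}{p'(a_k)}\right], \tag{12}$$

$$\delta t_{jk}=-\frac{2\,\delta s_j}{a_{jk}},\qquad \delta t_{ij}=-2\,\frac{\delta s_i-\delta s_j}{a_{ij}}-\frac{2\beta}{a_{ik}a_{jk}}. \tag{13}$$

#### The case U(N)

For $p=x^n-u$ we have $p'(a_k)/p'(a_j)=a_j/a_k$. Then (12) becomes

$$\delta s_j=\beta\Big[\frac{n+1}{a_k}+\frac1{a_{jk}}\Big]. \tag{14}$$

The two terms of $\delta t_{ij}$ in (13) now cancel. Up to a nonzero factor,

$$M=\sum_{j\ne k}w_jD_{jk},\qquad w_j=\eta_j(\eta_j-n-1),\qquad \eta_j=\frac{a_k}{a_k-a_j}. \tag{15}$$

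Since $|a_j|=|a_k|$, we can write $\eta_j=\frac12+i\kappa_j$ with distinct real $\kappa_j$. The $w_j$ are nonzero. They are distinct, because $\eta_i+\eta_j\ne n+1$. Explicitly,

$$w_j=-\kappa_j^2-\frac{2n+1}4-in\kappa_j.$$

For $n\ge3$, the two neighbours of $a_k$ give conjugate values that are neither real nor imaginary. Their ratio is not real.

#### The case SO(N) and Sp(N)

Here $p=x(x^{2g}-u)$. Suppose first that $k\ne0$, and open the pair of cuts at $\pm a_k$. Then $F=x^2\tilde F(v)$, where $\tilde F$ is the unitary curve for $Q=v^g-u$ with one open cut.

The averaged differentials are half those of the curve $v^2\tilde F(v)$. So (13) and (14) apply in the $v$-plane, up to an overall factor, with $a\to b$ and $n\to g$.

There is one more node, fixed at $v=0$. For it, $s_0=-c+\beta/b_k$ to first order, so $\delta s_0=g\beta/b_k$. This is exactly (14) at $b_j=0$. Hence (15) holds with $n\to g$ and with the additional value $\eta_0=1$. The $w_j$ are again distinct and nonzero, and for $g\ge3$ two of them have a non-real ratio.

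For $k=0$ we apply (12) in the $x$-plane. From $p'(0)=-u$, $p'(a_j)=2gu$ and $p''(0)=0$ we get

$$\delta s_j=-\frac{(g+1)\beta}{g\,a_j}.$$

Then $\delta t_{ij}\propto1/(a_ia_j)$, which vanishes after averaging over signs, while $\delta t_{j0}\propto1/b_j$. So $M=\sum_{j\ne0}w_jD_{j0}$ with $w_j=1/b_j$. For $g\ge3$ these weights have the same three properties.

### 6.2 Generation

**Lemma 6.** *Suppose $\mathcal J$ contains $M=\sum_{j\ne k}w_jD_{jk}$, where the $w_j$ are distinct and nonzero and not all their ratios are real. Then $\mathcal J$ contains every quadratic form.*

*Proof.* Use the real coordinates $\sqrt{\nu_j}\,(\gamma_j-\gamma_k)$ for $j\ne k$. After rescaling $M$,

$$M=\operatorname{diag}(w_j),\qquad E=1-\rho\rho^T,\qquad \rho_j=\sqrt{\nu_j/N}.$$

We apply Lemma 4(i) repeatedly.

Let $\Theta=M\bar M^{-1}$. By hypothesis it has at least two eigenvalues. Let $\pi_\alpha$ be its spectral projectors. The map $X\mapsto\Theta X+X\Theta$ preserves $\mathcal J$. So $\mathcal J$ contains every $\Theta^mM$, and hence every $\pi_\alpha M$.

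The product of $\pi_\alpha M$, $M$ and $X$ shows that $X\mapsto\pi_\alpha X+X\pi_\alpha$ preserves $\mathcal J$. Composing these maps, we see that for $X\in\mathcal J$ and $\alpha\ne\alpha'$ both

$$\pi_\alpha X\pi_\alpha\qquad\text{and}\qquad \pi_\alpha X\pi_{\alpha'}+\pi_{\alpha'}X\pi_\alpha$$

lie in $\mathcal J$.

Put $\rho_\alpha=\pi_\alpha\rho$, which is real and nonzero. Taking $X=E$ gives

$$Y=\rho_\alpha\rho_{\alpha'}^T+\rho_{\alpha'}\rho_\alpha^T\in\mathcal J.$$

Next,

$$\pi_\alpha YE^{-1}Y\pi_\alpha=\big(\rho_{\alpha'}^TE^{-1}\rho_{\alpha'}\big)\,\rho_\alpha\rho_\alpha^T,$$

and the coefficient is positive. So every $\rho_\alpha\rho_\alpha^T$ lies in $\mathcal J$. Summing the blocks, $\rho\rho^T\in\mathcal J$, and hence $1=E+\rho\rho^T\in\mathcal J$.

It follows that all powers of $M$ lie in $\mathcal J$. Since the $w_j$ are distinct, so do all diagonal matrices. As above, we can now extract each symmetric pair of entries of $\rho\rho^T$. All these entries are nonzero, so $\mathcal J$ is everything. ∎

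With Lemma 4(ii), this proves Theorem 2(c).

The proof builds a basis from finitely many operations on $E$, $M$ and $\bar M$. So the conclusion survives a small change of the $a_j$. By rescaling $x$, Theorem 2(c) extends to $p=p_0(x)-u$ and to $p=x\,(Q_0(x^2)-u)$, for any monic $p_0$ or $Q_0$ of the stated degree, once $|u|$ is large enough.

## 7 The effective superpotential and the individual condensates

On shell, $q\,dW_{\rm eff}/dq$ is proportional to $S$ [2], so the effective superpotential sees only the algebraic sum of the glueballs. When a second order equation exists, section 4.3 gives $S=0$. Then $W_{\rm eff}$ does not depend on $\Lambda$, as Bertoldi found in his model [5].

The individual condensates behave differently. Suppose the Galois group is $Sp(2g)$. The homology is then irreducible, and the period map is nonzero by section 4.3, so it is injective. Each $\hat S_k$ therefore satisfies the same irreducible equation of order $2g$. Any $g$ of $\hat S_0,\dots,\hat S_g$ can be completed to a basis of its solutions.

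By the torsor theorem of differential Galois theory [17], the Wronskian matrix of this basis has the form $Z\Gamma$. Here $Z$ is an invertible matrix of algebraic functions, and $\Gamma$ is a generic point of $Sp(2g)$ over $\overline{\mathbb C(q)}$.

The symplectic group is transitive on nonzero vectors. So the entries of each row of the Wronskian matrix are algebraically independent, and so are those of each column. The first row contains the chosen $\hat S_k$. A column consists of one $\hat S_k$ and its first $2g-1$ derivatives. Since $S_k-\hat S_k$ is algebraic, Corollary 3 follows.

## 8 Conclusion

We have removed the assumption that all monopoles are massive from the Picard–Fuchs analysis of glueball superfields. The system (8), (9) and the order formula hold for every superpotential with nondegenerate critical points, on every branch where all of them are occupied. Second order equations are confined to the curve $y^2=p^2+f_0$. In the three cases of Theorem 2 the Galois group is as large as the intersection form allows.

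Some hypothesis in Theorem 2 is necessary. The multiplication map applied to $W'=x^n-u$ gives branches with equal $N_k$ and a second order equation [5]. We have not classified all exceptional pairs of a superpotential and a branch, and our proof gives no value for the constant $K$. Vacua with unoccupied critical points and theories with flavors are not treated here.
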